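# On Hurwitz numbers with arbitrary ramification in genus 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Hurwitz numbers that count rational functions with prescribed ramification over any number of points. We prove that they satisfy linear relations expressing invariance under a Cremona reflection, and that these relations, together with the Riemann–Hurwitz inequality, determine them. Each Hurwitz number is thus the Goulden–Jackson product plus an explicit linear combination of Hurwitz numbers of smaller degree. We also express these numbers through Euler characteristics of varieties of matrices whose Jordan types are the ramification profiles. In prime degree $p$, one of these Euler characteristics counts the tame covers in characteristic $p$.

## §1. Introduction and results

A *passport* of degree $d$ is a tuple $\mu=(\mu^1,\dots,\mu^k)$ of partitions of $d$. The trivial partition $(1^d)$ is allowed, so we assume $k\ge3$. Write $\ell_i$ for the length of $\mu^i$, and put $v(\mu)=\sum_i(d-\ell_i)$. Let $\operatorname{Aut}\mu$ be the group permuting equal parts within each $\mu^i$.

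The *Hurwitz number* $h(\mu)$ counts covers $\mathbb{CP}^1\to\mathbb{CP}^1$ with profiles $\mu^1,\dots,\mu^k$ over $k$ fixed points and no other branching. A cover $f$ has weight $1/|\operatorname{Aut}f|$, and preimages are not labelled. By the Riemann–Hurwitz formula, $h(\mu)=0$ unless $v(\mu)=2d-2$.

For polynomials, that is, for $\mu^k=(d)$, Goulden and Jackson [GJ] proved that $h(\mu)$ equals
$$
G(\mu)=\frac{d^{k-3}}{|\operatorname{Aut}\mu|}\prod_{i=1}^k(\ell_i-1)!. \tag{1.1}
$$
If two profiles are arbitrary and the others are simple, one gets double Hurwitz numbers. They are piecewise polynomial [GJV]. Shadrin, Shapiro and Vainshtein [SSV] found their chambers and a quadratic wall-crossing formula, which computes them recursively. It was extended to all genera in [CJM].

Three or more arbitrary profiles are much less well understood. One can take the logarithm of the Frobenius character sum, or use the quadratic WDVV equations for orbifold lines [Ro, Sh]. There is a closed formula for the sum over all profiles but one [BMS]. Even the vanishing of $h(\mu)$ is an old open problem [EKS]; Song, Wen and Zhang [SWZ] recently settled it in prime degree.

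In this paper we show that all the numbers $h(\mu)$ are governed by *linear* equations. Take $k$ alphabets $X_i=(x_{i1},x_{i2},\dots)$. Write $\mathsf p_\mu=\prod_i\mathsf p_{\mu^i}(X_i)$ for products of power sums, and define $\mathsf e_\mu$ and $\mathsf m_\mu$ in the same way from elementary and monomial symmetric functions. Put
$$
F_d=\sum_{r\ge0}\binom{2-k}{r}\sum_{\mu,\nu}\frac{h(\mu,\nu)}{\Pi(\mu)\Pi(\nu)}\,\mathsf p_\mu . \tag{1.2}
$$
Here $\mu$ runs over $k$-tuples of partitions of $d$, $\nu$ runs over $r$-tuples of nontrivial partitions of $d$, and $\Pi$ is the product of all parts. The sum is finite.

Since $\mathsf e_a$ equals $(-1)^{a-1}\mathsf p_a/a$ modulo products of power sums, $F_d$ satisfies the *Riemann–Hurwitz condition*
$$
F_d\in\operatorname{span}\{\mathsf e_\mu:\ v(\mu)\le 2d-2\}. \tag{RH}
$$
For the same reason, the coefficient $[\mathsf e_\mu]F_d$ equals $h(\mu)$ when $v(\mu)=2d-2$.

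A *vector* $\delta=(\delta^i_j)$ of degree $d$ consists of $k$ rows of integers, each finitely supported and with sum $d$. Put
$$
\Delta(\delta)=\delta^1_1+\dots+\delta^k_1-(k-2)d .
$$
Let $\delta^*$ be obtained by subtracting $\Delta(\delta)$ from the first entry of every row. This *Cremona reflection* is a linear involution, and $\deg\delta^*=d-\Delta(\delta)$. Together with permutations within rows, it generates the Weyl group of a star with $k$ legs.

Let $c(\delta)$ be the coefficient of $\prod x_{ij}^{\delta^i_j}$ in $F_{\deg\delta}$; it is zero if some entry is negative. We call the sequence $(F_d)$ *Cremona invariant* if every $\delta$ of positive degree satisfies two conditions:

- if $\deg\delta^*>0$, then $c(\delta)=c(\delta^*)$;
- if $\deg\delta^*\le0$, then $c(\delta)=0$, unless each row of $\delta$ has only one nonzero entry.

The definition applies to any sequence of symmetric functions of multidegrees $(d,\dots,d)$. For (1.2) it is a system of linear relations between Hurwitz numbers of different degrees.

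**Theorem 1.1.** *The sequence (1.2) is Cremona invariant. It is the only Cremona invariant sequence that satisfies* (RH) *and begins with $F_1=\prod_i\mathsf p_1(X_i)$.*

*Explicitly, $F_d$ is obtained by expanding*
$$
d^{-3}\prod_i\mathsf p_d(X_i)+\sum_{0<\Delta(\lambda)<d}c(\lambda^*)\,\mathsf m_\lambda \tag{1.3}
$$
*in the basis $\mathsf e_\mu$ and deleting the terms with $v(\mu)>2d-2$. Here $\lambda$ runs over passports of degree $d$. In particular, if $v(\mu)=2d-2$, then*
$$
h(\mu)=G(\mu)+\sum_{2\le\Delta(\lambda)<d}c(\lambda^*)\,[\mathsf e_\mu]\mathsf m_\lambda . \tag{1.4}
$$

The correction to the Goulden–Jackson product has a geometric meaning. For a passport $\nu$ of degree $e$, let $U_\nu$ be the variety of tuples of unipotent complex matrices of Jordan types $\nu^1,\dots,\nu^k$ satisfying
$$
A_1\cdots A_k=\exp(2\pi\sqrt{-1}/e)\cdot\mathrm{Id},
$$
up to simultaneous conjugation. Let $\psi_n$ raise all the variables $x_{ij}$ to the $n$th power.

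**Theorem 1.2.** *If $v(\mu)=2d-2$, then*
$$
h(\mu)=\sum_{n\mid d}\frac1{n^3}\sum_{\deg\nu=d/n}\chi(U_\nu)\,[\mathsf e_\mu]\psi_n(\mathsf e_\nu).
$$
*The term $n=d$ is $G(\mu)$, and the term $n=1$ is $\chi(U_\mu)$.*

Call the eigenvalues of a $k$-tuple of $d\times d$ matrices *generic* if their product is $1$, and no selection of $r$ eigenvalues from each matrix, with $0<r<d$, has product $1$. A tuple with generic eigenvalues and product $\mathrm{Id}$ is irreducible.

Choose generic eigenvalues $\xi_{ij}$ with multiplicities $\mu^i_j$, distinct for each fixed $i$. Let $R_\mu$ be the variety of conjugacy classes of tuples with product $\mathrm{Id}$ in which $A_i$ has a single Jordan block for each $\xi_{ij}$.

**Theorem 1.3.** *If $v(\mu)=2d-2$ and the parts of $\mu$, taken together, have no common divisor, then $|\operatorname{Aut}\mu|\,h(\mu)=\chi(R_\mu)$.*

The divisibility condition can always be met by appending a trivial partition.

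**Theorem 1.4.** *Let $d=p$ be prime and $v(\mu)=2p-2$. Let $y_1,\dots,y_k\in\overline{\mathbb F}_p$ be distinct points such that*
$$
[x^{p-1}]\prod_i(x-y_i)^{p-\ell_i}\ne0. \tag{1.5}
$$
*Then the number of connected tame covers of the projective line over $\overline{\mathbb F}_p$ with passport $\mu$ at these points, and no other branching, equals $\chi(U_\mu)$. Condition (1.5) holds for general points, and it always holds when $k=3$.*

Our main input is the point count of character varieties by Hausel, Letellier and Rodriguez-Villegas [HLR], with its extension by Letellier [Le]. The reflection is Katz's middle convolution [Ka, CBS], and its action on character varieties is known. The closest precedent we know for Theorem 1.3 is Mellit's cell decomposition [Me], whose cells carry surfaces built from permutations. The weights $n^{-3}$ agree with the Gopakumar–Vafa interpretation of [HLR] proposed in [CDDP].

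Inseparable reduction, which we use for Theorem 1.4, is the method of [We, BO, SWZ]. For four branch points with one nontrivial cycle each, the number of tame covers was found in [BO]. Since $G(\mu)>0$, Theorems 1.2 and 1.4 recover the genus zero case of [SWZ]. In composite degree our formulas have terms of both signs, and they do not settle the existence problem.

Section 2 contains examples, and Section 3 contains the proofs.

## §2. Computations

**2.1. Small degrees.** Let $k=3$. Formula (1.3) gives
$$
F_2=\mathsf e_2(X_1)\mathsf e_2(X_2)\mathsf e_2(X_3)+\tfrac18\mathsf p_2(X_1)\mathsf p_2(X_2)\mathsf p_2(X_3).
$$
For $d=4$, only two passports $\lambda$ contribute to (1.4). One has all rows equal to $(2,1,1)$, with $c(\lambda^*)=1$. The other has all rows equal to $(2,2)$, with $c(\lambda^*)=1/8$. Using
$$
\mathsf m_{211}=\mathsf e_3\mathsf e_1-4\mathsf e_4,\qquad \mathsf m_{22}=\mathsf e_2^2-2\mathsf e_3\mathsf e_1+2\mathsf e_4,
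$$
we obtain
$$
\begin{aligned}
h(31,31,31)&=1+1-1=1, & h(31,31,22)&=\tfrac12+\tfrac12=1,\\
h(31,22,22)&=\tfrac14-\tfrac14=0, & h(22,22,22)&=\tfrac18+\tfrac18=\tfrac14 .
\end{aligned}
$$
The zero is the smallest nonrealizable passport.

**2.2. Polynomials and double Hurwitz numbers.** Let $\mu^k=(d)$. If $[\mathsf e_\mu]\mathsf m_\lambda\ne0$, then $\lambda^i_1\ge\ell_i$ for all $i$. The first entry in the last row of $\lambda^*$ is therefore
$$
\sum_{i<k}(d-\lambda^i_1)-d\le\sum_{i<k}(d-\ell_i)-d=-1 .
$$
So every correction in (1.4) vanishes, and we recover the theorem of [GJ].

Now take profiles $\alpha,\beta$ of lengths $a,b$, together with $a+b-2$ simple profiles, in prime degree $p$. Let $h^0_{\alpha;\beta}$ be the labelled double Hurwitz number of [SSV]. By Theorems 1.2 and 1.4, its tame analogue in characteristic $p$, for general branch points, is
$$
|\operatorname{Aut}\alpha|\,|\operatorname{Aut}\beta|\,\chi(U_\mu)=h^0_{\alpha;\beta}-(a-1)!\,(b-1)!\,p^{a+b-3}.
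$$
Thus the chamber polynomials of [SSV] compute these Euler characteristics.

**2.3. Roots.** By the solution of the generic Deligne–Simpson problem ([CBS], [Le, Theorem 1.1]), $U_\nu$ is nonempty exactly when the tuple $\nu^T$ of conjugate partitions is a root of the star. It is a point exactly when this root is real. We get the following criterion.

**Corollary 2.1.** *In the setting of Theorem 1.4, if $\mu^T$ is not a root, then there are no tame covers and $h(\mu)=G(\mu)$. If $\mu^T$ is a real root, then there is exactly one tame cover and $h(\mu)=G(\mu)+1$.*

For an example in composite degree, let $\mu$ consist of three copies of $(3^a,1)$, so that $d=3a+1$. We may use alphabets of three letters, and the star becomes the affine diagram $\widetilde E_6$.

In each degree $e$ prime to $3$, the only $\nu$ that contributes consists of three copies of $(3^{\lfloor e/3\rfloor},\,e\bmod3)$, and $U_\nu$ is a point. By Waring's formula, the term $n$ of Theorem 1.2 is $1$ for $n\equiv1$ and $-1$ for $n\equiv2\pmod3$. Hence
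$$
h(\mu)=\sum_{n\mid d}\left(\frac n3\right),
$$
the classical count of Lattès maps of this type. Its vanishing for $d=10,22,34,\dots$ is caused by the intermediate divisors.

## §3. Proofs

**3.1. A deformation of the Frobenius formula.** Let $\delta\ge0$ be a vector of positive degree. Let $M_\delta$ be the variety of conjugacy classes of tuples of semisimple matrices with product $\mathrm{Id}$, with fixed generic eigenvalues of multiplicities $\delta^i_j$. Write $\chi(\delta)=\chi(M_\delta)$, and put $\chi(\delta)=0$ if $\delta$ has a negative entry. Set
$$
K_d=\sum_{\deg\lambda=d}\chi(\lambda)\,\mathsf m_\lambda .
$$

Let $\mathsf s_\rho[X/(1-q)]$ be the Schur function with each $\mathsf p_a$ replaced by $\mathsf p_a(X)/(1-q^a)$. Put $\sigma_\rho=\mathsf s_\rho(1,q,q^2,\dots)$, and define, summing over all partitions $\rho$,
$$
Z=\sum_\rho\sigma_\rho^{\,2-k}\prod_{i=1}^k\mathsf s_\rho[X_i/(1-q)].
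$$
We use [HLR, Theorem 1.2.3] in the form
$$
\log Z=\sum_{n\ge1}\sum_\lambda\frac{E_\lambda(q^n)}{n(1-q^n)^2}\,\psi_n(\mathsf m_\lambda). \tag{3.1}
$$
Here $E_\lambda(q)$ is the $E$-polynomial of $M_\lambda$ multiplied by a power of $q$. In particular, $E_\lambda(1)=\chi(\lambda)$, and this does not depend on the generic eigenvalues.

To match the notation of [HLR], use the specialization $\widetilde H_\rho(X;q,q^{-1})=\mathsf s_\rho[X/(1-q)]/\sigma_\rho$ of the Macdonald polynomials. The genus zero hook weight becomes $q^{|\rho|}\sigma_\rho^2$, and removing $q^{|\rho|}$ changes $E_\lambda$ only by a power of $q$.

**Lemma 3.1.** *One has $F_d=\sum_{n\mid d}n^{-3}\psi_n(K_{d/n})$. Equivalently,*
$$
c(\delta)=\sum_{n\mid\delta}n^{-3}\chi(\delta/n).
$$

*Proof.* Put $\varepsilon=1-q$. By (3.1), it suffices to show that the degree $d$ part of $\varepsilon^2\log Z$ tends to $F_d$ as $\varepsilon\to0$.

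Let $\tilde h$ denote the weighted number of connected covers, with no restriction on the genus. Let $H_\rho$ be the product of the hook lengths of $\rho$. The Frobenius formula for $N$ branch points reads
$$
\log\sum_\rho H_\rho^{N-2}\prod_{i=1}^N\mathsf s_\rho(Y_i)=\sum\tilde h(\mu^1,\dots,\mu^N)\prod_{i=1}^N\mathsf p_{\mu^i}(Y_i).
$$
Take $N=k+R$ with $R\ge0$. Substitute $\mathsf p_a(Y_i)=\mathsf p_a(X_i)/(1-q^a)$ for $i\le k$, and $\mathsf p_a(Y_i)=\varepsilon^a/(1-q^a)$ for $i>k$. The left side becomes
$$
\log\sum_\rho H_\rho^{k-2}\bigl(\varepsilon^{|\rho|}H_\rho\sigma_\rho\bigr)^R\prod_{i=1}^k\mathsf s_\rho[X_i/(1-q)]. \tag{3.2}
$$
Write $w_\alpha=\prod_a(1-q^a)^{-1}$, the product being over all parts of $\alpha$. Since $\varepsilon^dw_{(1^d)}=1$, the degree $d$ part of the right side is
$$
\sum_r\binom Rr\sum_{\mu,\nu}\tilde h(\mu,\nu)\,w_\mu\mathsf p_\mu\prod_{j=1}^r\varepsilon^dw_{\nu^j}, \tag{3.3}
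$$
with all $\nu^j$ nontrivial.

We have $\varepsilon^{|\rho|}H_\rho\sigma_\rho=1+O(\varepsilon)$ and $\varepsilon^dw_{\nu^j}=O(\varepsilon)$. Hence, in degree $d$, the coefficient of each power of $\varepsilon$ in (3.2) and (3.3) is a polynomial in $R$. The equality therefore persists for $R=2-k$, when the degree $d$ part of (3.2) is $\varepsilon^{(2-k)d}(\log Z)_d$.

A term $(\mu,\nu)$ thus enters $(\log Z)_d$ with order
$$
v(\mu)+v(\nu)-2d=2g-2
$$
in $\varepsilon$, where $g$ is the genus of the corresponding covers. Only $g=0$ survives in the limit. The leading coefficient of the weights is $1/(\Pi(\mu)\Pi(\nu))$, so the limit is (1.2). $\square$

**3.2. The reflection.** We need the following case of middle convolution. We include a short proof, based on the triangular factorization used by Boalch [Bo].

**Lemma 3.2.** *Let $\delta\ge0$ have degree $d\ge2$. If $\delta^*\ge0$ and $\deg\delta^*>0$, then $\chi(\delta)=\chi(\delta^*)$. Otherwise $\chi(\delta)=0$.*

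*Proof.* Let $L$ be the lattice of vectors whose rows have a fixed, sufficiently large length. The torsion of $L/\mathbb Z\delta$ is cyclic, so there is a character $\xi:L\to\mathbb C^*$ with kernel $\mathbb Z\delta$. Write it as $\xi(\gamma)=\prod\xi_{ij}^{\gamma^i_j}$. The $\xi_{ij}$ are distinct within each row and generic for the multiplicities $\delta$.

Put $t=\prod_i\xi_{i1}^{-1}$ and $\eta_{ij}=\xi_{ij}/\xi_{i1}$ for $j\ge2$. The numbers $t^{-1}$, $\eta_{ij}$ and $\eta_{ij}/t$ are values of $\xi$ on nonzero vectors of degree $0$ or $1$. None of them equals $1$.

After rescaling the matrices, $M_\delta$ parametrizes tuples with $A_1\cdots A_k=t$, where $A_i$ has eigenvalues $1$ and $\eta_{ij}$. Put
$$
n_i=d-\delta^i_1,\qquad V_i=\mathbb C^{n_i},\qquad V=\bigoplus_iV_i .
$$
Then $d^*=\deg\delta^*$ equals $\dim V-d$, and the first entries of $\delta^*$ are $d^*-n_i$.

Let $D_i\subset GL(V_i)$ be the semisimple class with eigenvalues $\eta_{ij}$ of multiplicities $\delta^i_j$, $j\ge2$. Define $Y(d,t,\eta)$ as the set of $T\in GL(V)$ with two properties:

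- $T$ is semisimple, with eigenvalues $t$ and $1$ of multiplicities $d$ and $d^*$;
- $T=ul$, where $u$ is block upper unitriangular and $l$ is block lower triangular with diagonal blocks in the classes $D_i$.

The factorization is unique when it exists. We claim that the points of $M_\delta$ correspond bijectively to the orbits of $\prod GL(V_i)$ on $Y(d,t,\eta)$.

A matrix $A_i$ lies in the prescribed class exactly when $A_i=1+a_ib_i$ for maps $a_i:V_i\to\mathbb C^d$ and $b_i:\mathbb C^d\to V_i$ with $1+b_ia_i\in D_i$. The pair $(a_i,b_i)$ is unique up to $GL(V_i)$. Assemble these maps into $a:V\to\mathbb C^d$ and $b:\mathbb C^d\to V$. Let $B_+$ be the strictly upper block triangular part of $ba$, and put $u=(1-B_+)^{-1}$. Expanding the product gives
$$
A_1\cdots A_k=1+aub .
$$
So the equation on the tuple is $aub=t-1$. When it holds, $uba$ is $t-1$ times a projector of rank $d$. Therefore
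$$
T=1+uba=u(1+ba-B_+)
$$
lies in $Y(d,t,\eta)$.

Conversely, take $T=ul$ in this set. Write $T-1=b'a$ with $ab'=t-1$ on $\mathbb C^d$; this is possible in a unique way up to $GL_d$. Put $b=u^{-1}b'$. Then $ba=l-u^{-1}$, so $B_+=1-u^{-1}$ and $1+b_ia_i\in D_i$. This proves the claim.

The map $T\mapsto T/t$ identifies $Y(d,t,\eta)$ with $Y(d^*,t^{-1},\eta/t)$. Since $\eta_{ij}/t\ne1$, the same construction applies to the latter set. If it is nonempty, an invertible endomorphism of each $V_i$ factors through $\mathbb C^{d^*}$. Hence $d^*\ge n_i$ for all $i$, and $d^*>0$ because $V\ne0$. This proves the second assertion.

When $\delta^*\ge0$ and $d^*>0$, the new tuples have multiplicities $\delta^*$. Their eigenvalues define the character $\gamma\mapsto\xi(\gamma^*)$, whose kernel is $\mathbb Z\delta^*$, so they are generic. We obtain a bijection $M_\delta\to M_{\delta^*}$ with constructible graph. Such a bijection preserves the Euler characteristic. $\square$

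**3.3. Jordan types.** Let $\xi_{ij}$ be generic eigenvalues with multiplicities $\delta^i_j$, now allowed to coincide within a row. Consider tuples with product $\mathrm{Id}$, together with an $A_i$-invariant flag for each $i$. The $j$th quotient of this flag must have dimension $\delta^i_j$, and $A_i$ must act on it as the scalar $\xi_{ij}$.

Let $\widetilde M_\delta$ be the variety of conjugacy classes of such data. Letellier proved that $\widetilde M_\delta$ and $M_\delta$ have the same $E$-polynomial [Le, Theorem 1.13 and the comments in the introduction]. In particular,
$$
\chi(\widetilde M_\delta)=\chi(\delta). \tag{3.4}
$$

Let $\langle\ ,\ \rangle$ be the Hall pairing, and let $\mathsf h_\kappa$ denote the complete symmetric functions [Ma]. Fix a nilpotent operator of Jordan type $\alpha$. Consider the variety of invariant flags with quotients of dimensions $\kappa_1,\kappa_2,\dots$, on each of which the operator is zero. Its Euler characteristic is $\langle\mathsf e_\alpha,\mathsf h_\kappa\rangle$.

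Indeed, the torus that scales the Jordan blocks separately acts on this variety. A fixed flag takes at most one dimension from each block at each step. The fixed flags therefore correspond to the $0$–$1$ matrices with row sums $\alpha$ and column sums $\kappa$, and their number is the stated pairing.

**Lemma 3.3.** *One has $K_d=\sum_{\deg\nu=d}\chi(U_\nu)\,\mathsf e_\nu$. Moreover, $\langle K_d,\mathsf p_\mu\rangle=(-1)^{v(\mu)}\chi(R_\mu)$ for every passport $\mu$ of degree $d$.*

*Proof.* Take $\xi_{ij}=1$ for $i<k$ and $\xi_{kj}=\exp(-2\pi\sqrt{-1}/d)$. These eigenvalues are generic. Forget the flags and stratify by Jordan type. Then (3.4) gives
$$
\chi(\lambda)=\sum_\nu\chi(U_\nu)\,\langle\mathsf e_\nu,\mathsf h_\lambda\rangle
$$
for all $\lambda$, which is the first assertion.

Next take the eigenvalues that define $R_\mu$. Choose a partition $\kappa^{ij}$ of each part $\mu^i_j$, and use flags with quotients of these dimensions for the eigenvalue $\xi_{ij}$. Let $S_\nu$ be the stratum of tuples in which $A_i$ has Jordan type $\nu^{ij}$ at $\xi_{ij}$. Invariant flags split along generalized eigenspaces, so (3.4) gives
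$$
\Bigl\langle K_d,\prod_{i,j}\mathsf h_{\kappa^{ij}}(X_i)\Bigr\rangle=\sum_\nu\chi(S_\nu)\prod_{i,j}\langle\mathsf e_{\nu^{ij}},\mathsf h_{\kappa^{ij}}\rangle .
$$
By linearity we may replace each $\mathsf h_{\kappa^{ij}}$ by $\mathsf p_{\mu^i_j}$. The pairing $\langle\mathsf e_\alpha,\mathsf p_a\rangle$ equals $(-1)^{a-1}$ for $\alpha=(a)$ and is zero otherwise. Only the stratum $R_\mu$ remains. $\square$

**3.4. Covers that reduce to the Frobenius map.** Keep the assumptions of Theorem 1.4. Let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_p$, and let $\mathbb K$ be an algebraic closure of its fraction field. Lift the points $y_i$ to $W$, keeping the same letters. Choose $t_i\in W$ with $t_i^p\equiv y_i\pmod p$.

**Lemma 3.4.** *Consider the covers over $\mathbb K$ with passport $\mu$ at the points $y_i$ that reduce to $x\mapsto x^p$ in some coordinate on the source. Their weighted number is $G(\mu)$.*

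*Proof.* Label the preimages of $y_i$ as $z_{ij}$, with ramification indices $\mu^i_j$. Labelled covers have no automorphisms, so we must show that there are $p^{k-3}\prod_i(\ell_i-1)!$ of them.

The Gauss valuation of the target has a unique extension to the source, because the reduction has full degree. Hence a coordinate in which the cover reduces to $x^p$ is unique up to a Möbius transformation reducing to the identity. Each $z_{ij}$ reduces to $t_i$, and we fix the coordinate by requiring $z_{i1}=t_i$ for $i=1,2,3$.

Write the cover as $P/Q$, with $\deg P,\deg Q\le p$ and $Q(0)=1$. Then
$$
P-y_iQ=\kappa_i\prod_j(x-z_{ij})^{\mu^i_j},\qquad i=1,\dots,k. \tag{3.5}
$$
These are $k(p+1)$ equations in the coefficients of $P,Q$, the scalars $\kappa_i$ and the remaining $z_{ij}$. The number of unknowns is
$$
(2p+1)+k+\Bigl(\sum_i\ell_i-3\Bigr)=k(p+1).
$$
Let $\mathcal A$ be the complete local $W$-algebra defined by (3.5) at the point $P=x^p$, $Q=1$, $\kappa_i=1$, $z_{ij}=t_i$ of the special fiber.

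*The generic fiber.* A $\mathbb K$-point of $\mathcal A$ gives a function of degree $p$. The Riemann–Hurwitz formula forces the $z_{ij}$ to be distinct and excludes other ramification. So these points are exactly the labelled covers in question.

They are reduced. For a tangent vector, the polynomial $Q\dot P-P\dot Q$ has degree at most $2p$. It vanishes to order at least $\mu^i_j-1$ at every $z_{ij}$, and to order at least $\mu^i_1$ at the three fixed points. This makes $2p+1$ zeros, so it is zero. Coprimality of $P,Q$, the normalization of $Q$ and (3.5) then show that the tangent vector is zero.

If $\mathcal A/p$ has finite length, then $\mathcal A$ is a complete intersection, finite and flat over $W$. It therefore remains to compute this length. From now on we work modulo $p$.

*One profile.* Put $u_{ij}=z_{ij}-z_{i1}$ for $2\le j\le\ell_i$, and expand
$$
\prod_j(x-z_{ij})^{\mu^i_j}=(x-z_{i1})^p+\sum_{r=1}^{p-1}C_{ir}\,(x-z_{i1})^{p-r}.
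$$
The coefficient $C_{ir}$ is homogeneous of degree $r$ in the $u_{ij}$. Let $I_i$ be the ideal of $\overline{\mathbb F}_p[[u_{i2},\dots,u_{i\ell_i}]]$ generated by the $C_{ir}$ with $r<\ell_i$. By Newton's identities, it is also generated by the sums $S_r=\sum_j\mu^i_ju_{ij}^r$ with $1\le r<\ell_i$.

These sums vanish simultaneously only at $u=0$. Otherwise, group the nonzero $u_{ij}$ by value. The Vandermonde determinant shows that the total weight of each group is divisible by $p$, whereas it lies strictly between $0$ and $p$. By Bézout's theorem, $I_i$ has colength $(\ell_i-1)!$.

The $S_r$ satisfy the linear recurrence with characteristic polynomial $\prod_{j\ge2}(x-u_{ij})$. Hence all $S_r$ with $r\ge1$ lie in $I_i$, and so do all $C_{ir}$. By homogeneity, the $C_{ir}$ with $r\ge\ell_i$ lie in the product of $I_i$ and the maximal ideal.

*All profiles together.* Let $\mathfrak n$ be the maximal ideal of $\mathcal A/p$. Let $J$ be the ideal generated by all the $I_i$ and by the coefficients of the derivatives $P',Q'$. These derivatives have degree at most $p-2$. Differentiating (3.5) gives
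$$
P'-y_iQ'\equiv-\sum_{r=1}^{\ell_i-1}r\,C_{ir}\,(x-t_i)^{p-1-r}\pmod{\mathfrak nJ}. \tag{3.6}
$$
This is a linear system over $\overline{\mathbb F}_p$ in the generators of $J$. We show that it has only the zero solution.

For any solution, the polynomial
$$
P'-x^pQ'=(P'-y_iQ')-(x-t_i)^pQ'
$$
is divisible by $(x-t_i)^{p-\ell_i}$ for every $i$. Its degree is at most $2p-2$, so it is a scalar multiple of $\prod_i(x-t_i)^{p-\ell_i}$. It has no term $x^{p-1}$. The coefficient of $x^{p-1}$ in the product is nonzero, since its $p$th power is (1.5). Hence $P'=Q'=0$, and the $C_{ir}$ in (3.6) vanish as well.

It follows that $J=\mathfrak nJ$, so $J=0$ by Nakayama's lemma. Thus $\mathcal A/p$ is defined by the ideals $I_i$ and the equations
$$
P=P_0+P_px^p,\qquad Q=1+Q_px^p,\qquad P-y_iQ=\kappa_i(x^p-z_{i1}^p).
$$
The equations with $i\le3$ give $P=x^p$ and $Q=1$, whence every $\kappa_i=1$. Each remaining equation becomes $(z_{i1}-t_i)^p=0$. The length of $\mathcal A/p$ is therefore $p^{k-3}\prod_i(\ell_i-1)!$. $\square$

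**3.5. Proofs of Theorems 1.1–1.4.**

*Proof of Theorem 1.1.* We first check that $\chi(\delta)=\chi(\delta^*)$ whenever both degrees are positive. If both vectors have a negative entry, both sides vanish. So assume $\delta\ge0$.

For $\deg\delta\ge2$, apply Lemma 3.2. For $\deg\delta=1$ we have $n_i\le1\le\deg\delta^*$, so $\delta^*\ge0$. Then either both varieties are points, or Lemma 3.2 applies to $\delta^*$.

If $\deg\delta^*\le0$, Lemma 3.2 gives $\chi(\delta)=0$ unless $\delta\ge0$ has degree $1$. The reflection is linear and invertible, so it preserves divisibility. Lemma 3.1 now gives Cremona invariance. It also gives $c((d),\dots,(d))=d^{-3}$.

By triangularity [Ma, I.2], $\mathsf m_\lambda$ involves only those $\mathsf e_\mu$ with $\ell_i\le\lambda^i_1$ for all $i$. Therefore
$$
[\mathsf e_\mu]\mathsf m_\lambda\ne0\quad\Longrightarrow\quad v(\mu)\ge2d-\Delta(\lambda). \tag{3.7}
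$$
We also need Waring's formula, which gives
$$
[\mathsf e_\mu]\prod_i\mathsf p_d(X_i)=(-1)^{v(\mu)}d^3G(\mu)\ne0 \tag{3.8}
$$
for every passport of degree $d$.

By Cremona invariance, $F_d$ differs from (1.3) by a combination of $\mathsf m_\lambda$ with $\Delta(\lambda)\le0$. By (3.7), this difference involves only $\mathsf e_\mu$ with $v(\mu)\ge2d$. Together with (RH), this proves the recursion. Formula (1.4) follows from (3.7) and (3.8).

For uniqueness, let $(D_d)$ be the difference of two sequences with the stated properties. Suppose that $d\ge2$ and $D_e=0$ for all $e<d$. Cremona invariance gives
$$
D_d=a\prod_i\mathsf p_d(X_i)+\sum_{\Delta(\lambda)\le0}a_\lambda\mathsf m_\lambda .
$$
Since $k\ge3$, there is a passport with $v(\mu)=2d-1$. The coefficient of its $\mathsf e_\mu$ vanishes by (RH), so $a=0$ by (3.7) and (3.8). Now $D_d$ involves only terms with $v(\mu)\ge2d$, and (RH) gives $D_d=0$. $\square$

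*Proof of Theorem 1.2.* Substitute the first formula of Lemma 3.3 into Lemma 3.1, and take the coefficient of $\mathsf e_\mu$. The term $n=d$ is evaluated by (3.8). $\square$

*Proof of Theorem 1.3.* The divisibility assumption implies that $\mathsf p_\mu$ does not occur in $\psi_n(K_{d/n})$ for $n>1$. Since $v(\mu)$ is even, Lemmas 3.1 and 3.3 give $\chi(R_\mu)=\langle F_d,\mathsf p_\mu\rangle$. By (1.2), the coefficient of $\mathsf p_\mu$ in $F_d$ is $h(\mu)/\Pi(\mu)$. Finally, $\langle\mathsf p_\mu,\mathsf p_\mu\rangle=\Pi(\mu)\,|\operatorname{Aut}\mu|$. $\square$

*Proof of Theorem 1.4.* The covers over $\mathbb K$ with passport $\mu$ at the lifted points have weighted number $h(\mu)$. Take one of them. After passing to the integers $O$ of a finite extension, the normalization of $\mathbb P^1_O$ in the function field of the source has reduced special fiber. There are two cases.

Suppose that all its components are separable over the target. By purity of the branch locus and Abhyankar's lemma, the cover reduces to a tame cover with the same passport. Conversely, every tame cover lifts uniquely, together with its automorphisms; see [Fu] and [SGA1, Exposé XIII]. These covers have no nontrivial automorphisms, since a cyclic cover of the line of degree $p$ has a point of ramification index $p$.

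Otherwise some component is inseparable. It has degree $p$, so it is the only component. Its generic point defines the Gauss valuation for a suitable coordinate on the source. In this coordinate the cover reduces to an inseparable function of degree $p$, which we may take to be $x^p$.

By Lemma 3.4, the number of tame covers is therefore $h(\mu)-G(\mu)$. By Theorem 1.2, this equals $\chi(U_\mu)$.

It remains to discuss (1.5). As a polynomial in the $y_i$, it has coefficients $\pm\prod_i\binom{p-\ell_i}{j_i}$, where $0\le j_i\le p-\ell_i$ and $\sum_ij_i=p-1$. These are nonzero modulo $p$, so (1.5) holds for general points.

Condition (1.5) says that $\prod_i(x-y_i)^{p-\ell_i}\,dx$ is not exact. A Möbius transformation carries this form to the corresponding form for the transformed points, multiplied by a $p$th power. So for $k=3$ we may take the points $0,1,\infty$. The coefficient becomes $\pm\binom{p-\ell_2}{\ell_1-1}$, which is nonzero modulo $p$ because $\ell_1+\ell_2\le p+1$. $\square$
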